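\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\abn}{{\mathbf a},{\mathbf b},{\mathbf n}}
\newcommand{\bn}{{\mathbf n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Transcendence of quantum polylogarithms}
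\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov's quantum polylogarithms depend on a parameter $\hbar$. For rational $\hbar$ they are periods of variations of mixed Tate motives.

We prove the converse in every depth and weight. If $\hbar\notin\Q$, then a quantum polylogarithm is not even differentially algebraic, unless its indices belong to an explicit degenerate list.

For $\hbar\notin\Q$ we also find all polynomial relations, with differentially algebraic coefficients, between quantum polylogarithms with positive indices. They follow from the shuffle relations and a new quartic relation. This remains true when the arguments are logarithms of rational functions on any variety, subject to a condition on pairs of arguments. In particular, the five term and stuffle relations do not survive.
\end{abstract}

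\section{Introduction}

\subsection{The quantum dilogarithm at rational and irrational $\hbar$}

Put $\sh(p)=e^p-e^{-p}$. Up to normalization, the logarithm of the double sine function is the Barnes integral
$$
\cF^\hbar(\omega)=\int_{\R+i0}\frac{e^{-ip\omega}}{\sh(\pi p)\,\sh(\pi\hbar p)}\frac{dp}{p}.
$$
For $\hbar=1$, summing the residues gives classical functions:
\begin{equation}\label{h1}
\cF^1(\omega)=\frac{\omega\,\Li_1(e^\omega)-\Li_2(e^\omega)}{2\pi i}.
\end{equation}
More generally, Kurokawa and Wakayama \cite{KW} showed that multiple sine functions with commensurable periods satisfy algebraic differential equations. Kato \cite{K} showed that they satisfy none if some ratio of periods is not real. These results concern depth one. We study the same question in all depths.

\subsection{Quantum polylogarithms and periods}

Let $\hbar\in\C\setminus(-\infty,0]$, and let $\kappa=\sqrt\hbar$ with ${\rm Re}\,\kappa>0$. Take integers $a_k,b_k\ge0$ and $n_k\in\Z$, with $a_k+b_k>0$, for $k=1,\dots,m$. Goncharov \cite{G} defined the quantum polylogarithm of depth $m$ and weight $|\bn|=\sum n_k$ by
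\begin{equation}\label{def}
\cF^\hbar_{\abn}(\omega_1,\dots,\omega_m)=i^{|\bn|-m}\int\prod_{k=1}^m
\frac{e^{-ip_k\omega_k}}{\sh^{a_k}(\pi p_k)\,\sh^{b_k}(\pi\hbar p_k)}\,\frac{dp_k}{(p_1+\dots+p_k)^{n_k}}.
\end{equation}
Each $p_k$ runs over $\kappa^{-1}(\R+i0)$. For $\hbar>0$ this is the contour of \cite{G}, and in general it gives the analytic continuation in $\hbar$.

By \cite[Theorem 1.3]{G}, for $\hbar\in\Q$ these functions are periods of variations of mixed Tate motives. It is also asserted there, without proof, that they are not periods for $\hbar\notin\Q$. We prove this for a class of functions much wider than periods.

\begin{definition}
A meromorphic germ on a smooth complex variety is differentially algebraic if the germ and all its partial derivatives, in algebraic local coordinates, generate a field of finite transcendence degree over $\C$.
\end{definition}

These germs form a field $\cD$. The property is preserved by differentiation, analytic continuation and composition of holomorphic germs. Periods of variations of mixed motives have it, because of their Picard--Fuchs equations. They keep it after substitutions such as $z=e^\omega$ or $z=e^{\omega/\hbar}$.

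Let $k$ be the largest index with $n_k>0$, and put $k=0$ if there is none. We call the triple $(\abn)$ \emph{classical} if $a_lb_l=0$ for all $l$, and either $a_1=\dots=a_k=0$ or $b_1=\dots=b_k=0$.

\begin{theorem}\label{A}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Either $\hbar\in\Q$, or the triple $(\abn)$ is classical.
\item[(ii)] $\cF^\hbar_{\abn}$ is a polynomial in the $\omega_l$ and in multiple polylogarithms, with integer indices, of exponentials of affine functions of the $\omega_l$.
\item[(iii)] $\cF^\hbar_{\abn}$ is differentially algebraic.
\end{enumerate}
\end{theorem}

\subsection{Relations between quantum polylogarithms}

Now let $a_k,b_k,n_k\ge1$. The shuffle relations \cite[Theorem 3.7]{G} write a product of quantum polylogarithms as a linear combination of them. There is one more family of relations. Let ${\mathbf 1}_k$ be the $k$-th unit vector. Define commuting $\C[\omega_1,\dots,\omega_m]$-linear operators on the symbols $\cF_{\abn}$ by
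\begin{align*}
W_k\cF_{\abn}&=\frac1{2\pi i}\Bigl(\omega_k\cF_{\abn}-\sum_{l\ge k}n_l\,\cF_{\abn+{\mathbf 1}_l}\Bigr),\\
A_k\cF_{\abn}&=a_k(a_k+1)\,\cF_{{\mathbf a}+2\cdot{\mathbf 1}_k,{\mathbf b},\bn}+\tfrac14a_k^2\,\cF_{\abn},\\
B_k\cF_{\abn}&=\hbar^2b_k(b_k+1)\,\cF_{{\mathbf a},{\mathbf b}+2\cdot{\mathbf 1}_k,\bn}+\tfrac14\hbar^2b_k^2\,\cF_{\abn}.
\end{align*}
We show in Section \ref{S2} that the functions (\ref{def}) satisfy the \emph{quartic relations}
\begin{equation}\label{quartic}
\Bigl(W_k^4-2W_k^2(A_k+B_k)+(A_k-B_k)^2\Bigr)\cF^\hbar_{\abn}=0.
\end{equation}
They can be used to lower any index $b_k\ge5$.

Put $q=e^{\pi i\hbar}$. Let $z_1,\dots,z_N$ be non-constant rational functions on an irreducible complex variety $X$. Assume that for each pair $i\ne j$
\begin{equation}\tag{$*$}\label{star}
\begin{split}
&\text{either }\ z_i^rz_j^s\notin q^\Z\ \text{ for all integers }(r,s)\ne(0,0),\\
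&\text{or }\ z_i/z_j\ \text{ is a constant outside }\pm q^\Z.
\end{split}
\end{equation}
Let $u_j$ be a branch of $\log z_j$ near a general point of $X$. The branches of all quantum polylogarithms are fixed by one common path, as explained in Section \ref{S22}.

\begin{theorem}\label{B}
Let $\hbar\notin\Q$, and assume (\ref{star}). Then $1$ and the functions
$$
\cF^\hbar_{\abn}(u_{j_1},\dots,u_{j_m}),\qquad m\ge1,\quad 1\le j_k\le N,\quad a_k,n_k\ge1,\quad 1\le b_k\le4,
$$
are linearly independent over $\cD$. Every polynomial relation over $\cD$ between the functions $\cF^\hbar_{\abn}(u_{j_1},\dots,u_{j_m})$ with $a_k,b_k,n_k\ge1$ follows from the shuffle and quartic relations.
\end{theorem}

\paragraph{Examples.}
\begin{enumerate}
\item If the $z_j$ are independent variables, we get a presentation of the algebra of quantum polylogarithms with positive indices, over any field of periods.
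\item The functions $x$, $y$, $xy$, $\frac{x(1-y)}{1-xy}$, $\frac{y(1-x)}{1-xy}$ satisfy (\ref{star}). So the five term and stuffle relations have no analogues in commuting variables, even with differentially algebraic coefficients and correction terms.
\item Condition (\ref{star}) cannot be dropped. Indeed, $\cF^\hbar(\omega)+\cF^\hbar(-\omega)$ and $\cF^\hbar(\omega+2\pi i\hbar)-\cF^\hbar(\omega)$ are elementary. In depth one, Corollary \ref{depth1} gives all relations without this condition.
\end{enumerate}

\subsection{The method and its sources}

A footnote in \cite[Section 3]{G} doubts that quantum polylogarithms are iterated integrals. We show that they are iterated integrals of meromorphic forms with infinitely many poles. Two separate arguments then give Theorem \ref{B}.

\begin{enumerate}
\item \emph{Arguments with constant differences.} We use H\"older's method \cite{H}, whose Galois theoretic form is \cite[Proposition 3.1]{HS}. See \cite{DP} for related results on the gamma function. We pass to iterated integrals using K\"ahler differentials \cite{J}. This step is modelled on the link between torsion and controllability \cite{F}.
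\item \emph{Arguments with non-constant differences.} Here the poles collide, and the iterated monodromy is a sum over trees, as for classical iterated integrals \cite{G2}. A relation over $\cD$ would bound its partition rank in the sense of Naslund \cite{N}. For irrational $\hbar$ the poles fill only two quadrants of a lattice of rank two. We show that this makes the rank unbounded. This is the main new step.
\end{enumerate}

\section{An iterated integral presentation for quantum polylogarithms}\label{S2}

\subsection{Depth one and weight zero}

Put $f_{a,b}=\cF^\hbar_{a,b,0}$. The integral converges in the strip
$$
|{\rm Im}(\omega/\kappa)|<\pi\bigl(a\,{\rm Re}\,\kappa^{-1}+b\,{\rm Re}\,\kappa\bigr).
$$
The difference relations of \cite{G}, which are read off from the integrand, are
\begin{equation}\label{diff}
f_{a+1,b}(\omega+\pi i)-f_{a+1,b}(\omega-\pi i)=f_{a,b}(\omega)=f_{a,b+1}(\omega+\pi i\hbar)-f_{a,b+1}(\omega-\pi i\hbar).
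\end{equation}
Integration by parts in $p$ gives
\begin{equation}\label{parts}
\omega f_{a,b}(\omega)=\pi ia\sum_\pm f_{a+1,b}(\omega\pm\pi i)+\pi i\hbar b\sum_\pm f_{a,b+1}(\omega\pm\pi i\hbar).
\end{equation}
Let $\beta_a(\xi)=\binom{\xi+a/2-1}{a-1}$. This polynomial has degree $a-1$ and the parity of $a-1$. Its roots are the $\xi\in a/2+\Z$ with $|\xi|<a/2$, and $\beta_{a+1}(\xi+\frac12)-\beta_{a+1}(\xi-\frac12)=\beta_a(\xi)$.

Summing residues gives $f_{1,0}=\Li_0(-e^\omega)$, where $\Li_0(z)=z/(1-z)$. By (\ref{diff}), (\ref{parts}) and a rescaling of $p$ we get, as in \cite[Section 5]{G},
\begin{equation}\label{elem}
f_{a,0}(\omega)=\beta_a\Bigl(\frac\omega{2\pi i}\Bigr)\Li_0\bigl((-1)^ae^\omega\bigr),\qquad f_{0,b}(\omega)=\hbar^{-1}f_{b,0}(\omega/\hbar).
\end{equation}

\begin{lemma}\label{poles}
The function $f_{a,b}$ is meromorphic on $\C$, with simple poles. It decays exponentially as ${\rm Re}(\omega/\kappa)\to-\infty$, uniformly for bounded ${\rm Im}(\omega/\kappa)$. If $\hbar\notin\Q$ and $a,b\ge1$, its poles are among the points $\lambda=2\pi i(\xi+\hbar\eta)$ with $\xi\in a/2+\Z$, $\eta\in b/2+\Z$, and
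\begin{equation}\label{res}
\Res_\lambda f_{a,b}=-\beta_a(\xi)\,\beta_b(\eta)\,\frac{\sgn\xi+\sgn\eta}2.
\end{equation}
\end{lemma}

\begin{proof}
The case $ab=0$ is (\ref{elem}). Let $a,b\ge1$. The contour $\kappa^{-1}(\R+i\varepsilon)$ gives the bound $O(e^{\varepsilon{\rm Re}(\omega/\kappa)})$ on closed substrips. The strip is wider than the step $2\pi i\hbar$. So the first two claims follow from the second relation (\ref{diff}), by induction on $b$.

Extend the right side of (\ref{res}) by zero to all $\lambda\in\C$. Both sides vanish in the strip. Both satisfy the recursion in $b$ given by (\ref{diff}), starting from the residues $-\beta_a(\xi)\delta_{\eta,0}$ of $f_{a,0}$. Hence they are equal.
\end{proof}

\subsection{Iterated integrals}\label{S22}

\begin{proposition}\label{iter}
Let all $n_k\ge1$, and put $t_{m+1}=0$. Then
\begin{equation}\label{it}
\cF^\hbar_{\abn}(\omega_1,\dots,\omega_m)=\int_{t_1<\dots<t_m}\ \prod_{k=1}^mf_{a_k,b_k}(\omega_k+t_k)\,\frac{(t_{k+1}-t_k)^{n_k-1}}{(n_k-1)!}\,dt_k,
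\end{equation}
where the points $t_k$ are ordered along the ray from $-\kappa\infty$ to $0$.
\end{proposition}

\begin{proof}
Put $P_k=p_1+\dots+p_k$ and $s_k=t_{k+1}-t_k$. Then $\sum P_ks_k=-\sum p_kt_k$. Since ${\rm Im}(\kappa P_k)=k\varepsilon>0$ on the contour,
$$
\Bigl(\frac i{P_k}\Bigr)^{n_k}=\int_0^{\kappa\infty}e^{iP_ks_k}\frac{s_k^{n_k-1}}{(n_k-1)!}\,ds_k.
$$
Substitute this into (\ref{def}). The resulting integral converges absolutely, so we may integrate over the $p_k$ first.
\end{proof}

We may replace the ray by any path $\gamma$ from $-\kappa\infty$ to $0$ which avoids the poles and follows the ray outside a compact set. This gives the branch obtained by continuation along $(\omega_1+t,\dots,\omega_m+t)$, $t\in\gamma$. In Theorem \ref{B} the same $\gamma$ is used for all functions.

Since $t_k=-\sum_{l\ge k}s_l$, the operator $W_k$ multiplies the integrand of (\ref{it}) by $(\omega_k+t_k)/2\pi i$.

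\paragraph{Proof of the quartic relation.}
On the product $\sh^{-a}(\pi p)\cdot\sh^{-b}(\pi\hbar p)$, the operator $\frac1{2\pi}\frac d{dp}$ is a sum $x+y$ of commuting operators, one acting on each factor. We have
$$
\Bigl(\frac1{2\pi}\frac d{dp}\Bigr)^2\sh^{-a}(\pi p)=a(a+1)\,\sh^{-a-2}(\pi p)+\tfrac14a^2\,\sh^{-a}(\pi p).
$$
So $x^2$ acts on the indices as $A$, and $y^2$ as $B$. Integration by parts turns $x+y$ into multiplication by $-\omega/2\pi i$. Hence the identity
$$
(x+y)^4-2(x+y)^2(x^2+y^2)+(x^2-y^2)^2=0
$$
gives (\ref{quartic}) for $f_{a,b}$, with $W=\omega/2\pi i$. Now apply this to the $k$-th factor of (\ref{it}). \qed

\subsection{The value at rational $\hbar$}

Recall that $\Li_\bn(z_1,\dots,z_m)=\sum_{0<k_1<\dots<k_m}\prod_l z_l^{k_l}k_l^{-n_l}$.

\begin{proposition}\label{rat}
Let $\hbar=r/s$ with positive integers $r,s$. There are polynomials $C_{a,b,\zeta}$ over $\Q(\mu_{2rs})$, indexed by $\zeta\in\mu_{2rs}$, such that for all $n_k\ge1$
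$$
\cF^{r/s}_{\abn}=\sum_{\zeta_1,\dots,\zeta_m}\ \prod_{k=1}^mC_{a_k,b_k,\zeta_k}(W_k)\Bigl[r^{|\bn|}\,\Li_\bn\Bigl(\frac{y_1}{y_2},\dots,\frac{y_{m-1}}{y_m},y_m\Bigr)\Bigr],\qquad y_k=\zeta_ke^{\omega_k/r}.
$$
Here $W_k$ acts on the index $\bn$ of the bracket.
\end{proposition}

\begin{proof}
The shift $p\to p+2is$ multiplies the integrand of $f_{a,b}$ by $e^{2s\omega}$. The poles it crosses are among the points $ik/r$, $1\le k\le2rs$. Hence
$$
(1-e^{2s\omega})f_{a,b}(\omega)=\sum_{k=1}^{2rs}c_k(\omega/2\pi i)\,e^{k\omega/r},
$$
where the $c_k$ are polynomials over $\Q(\mu_{2rs})$. The finite Fourier transform in $k$ gives $f_{a,b}=\sum_\zeta C_{a,b,\zeta}(\omega/2\pi i)\Li_0(\zeta e^{\omega/r})$. Substitute this into (\ref{it}), and integrate the geometric series term by term.
\end{proof}

The operators $W_k$ preserve the weight if $\omega_k$ and $2\pi i$ have weight one. So we recover \cite[Theorem 1.3]{G}. The product formula in \cite[Theorem 1.5]{G} omits the terms with raised indices $\bn$. They are needed, as (\ref{h1}) shows.

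\subsection{The module of integrands}

From here until the end of Section \ref{S4} we assume $\hbar\notin\Q$. Put $\Lambda=\pi i\Z+\pi i\hbar\Z$, and write its elements as $\lambda=2\pi i(\xi+\hbar\eta)$ with $\xi,\eta\in\frac12\Z$.

Let $\cM$ be the $\C[\omega]$-module generated by the functions $f_{a,b}(\omega+\lambda)$, $\lambda\in\Lambda$. Let $\cM_0$ be the submodule generated by those with $ab=0$. It consists of elementary functions. By (\ref{elem}) and (\ref{res}), each $\varphi\in\cM$ has simple poles, all in $\Lambda$, and has the following property.

\begin{itemize}
\item[(R)] For each $\lambda$, the function $n\mapsto\Res_{\lambda+2\pi in}\varphi$ is polynomial for integers $n\gg0$, and also for $n\ll0$. If $\lambda\in\Lambda$ and $\eta$ is large, the two polynomials are $R_\varphi(\lambda+2\pi in)$ and $0$. Here $R_\varphi$ is a function on $\Lambda$ which is polynomial in $(\xi,\eta)$ on each coset of $2\Lambda$.
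\end{itemize}

The map $\varphi\mapsto R_\varphi$ is $\C[\omega]$-linear, with $\omega$ acting by $2\pi i(\xi+\hbar\eta)$, and it kills $\cM_0$.

\begin{lemma}\label{basis}
i) The set $\cB$ of functions $f_{1,b}(\omega+\pi i\epsilon+\pi i\hbar\epsilon')$, where $b\ge1$ and $\epsilon,\epsilon'\in\{0,1\}$, is a basis of $\cM/\cM_0$ over $\C[\omega]$. One has $R_\varphi=0$ only for $\varphi\in\cM_0$.

ii) The functions $f_{a,b}$ with $a\ge1$, $1\le b\le4$ are linearly independent in $\cM/\cM_0$ over $\C[\omega]$.
\end{lemma}

\begin{proof}
i) For $a\ge1$, relations (\ref{diff}) and (\ref{parts}) express $f_{a+1,b}(\omega+\pi i)$ through shifts of $f_{a,b}$ and $f_{a,b+1}$. So the shifts of the $f_{1,b}$ generate $\cM/\cM_0$. A shift by $2\pi i$ changes $f_{1,b}$ by an element of $\cM_0$. A shift by $2\pi i\hbar$ changes it by a shift of $f_{1,b-1}$. By induction on $b$, the set $\cB$ generates.

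For $\chi\in\cB$ the function $R_\chi$ is supported on one coset, where it is a polynomial in $\eta$ of degree $b-1$. Each pair consisting of a coset and a degree occurs once. Since $\C[\xi,\eta]=\C[\omega][\eta]$, the $R_\chi$ are independent over $\C[\omega]$. Both claims follow.

ii) A coset fixes the parities of $a$ and $b$. The $\beta_a$ with $a$ of given parity form a basis of $\C[\xi^2]$ or of $\xi\C[\xi^2]$. Two values $b,b+2$ occur, and $\beta_{b+2}/\beta_b$ is proportional to $\eta^2-b^2/4$. So we must show that $P(\xi^2,\omega)+\eta^2Q(\xi^2,\omega)=0$ forces $P=Q=0$. Substitute $\hbar\eta=\omega/2\pi i-\xi$ and take the part which is odd in $\xi$.
\end{proof}

\section{Independence of iterated integrals}\label{S3}

\subsection{The statement and first reductions}

Let $X$ and $u_j$ be as in Theorem \ref{B}. We use (\ref{star}) in the following form:
\begin{equation}\label{add}
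i\ne j,\quad ru_i+su_j\in\Q\Lambda,\quad (r,s)\in\Q^2\setminus0\quad\Longrightarrow\quad u_i-u_j\in\C\setminus\Lambda.
\end{equation}
Take a finite alphabet. Attach to each letter $\alpha$ an index $j(\alpha)$ and a function $\varphi_\alpha\in\cM$. For a word $w=\alpha_1\dots\alpha_k$ put
$$
I_w=\int_\gamma\varphi_{\alpha_1}(u_{j(\alpha_1)}+t)\,dt\circ\dots\circ\varphi_{\alpha_k}(u_{j(\alpha_k)}+t)\,dt,\qquad I_\emptyset=1.
$$

\begin{theorem}\label{C}
Assume (\ref{star}). Suppose that for each $j$ the functions $\varphi_\alpha$ with $j(\alpha)=j$ are linearly independent over $\C$ modulo $\cM_0$. Then the $I_w$ are linearly independent over $\cD$.
\end{theorem}

We use two standard facts. First, iterated integrals multiply by the shuffle rule \cite{C}, and the shuffle algebra is the polynomial algebra on the Lyndon words \cite{R}. In particular, the Lyndon words of length $k$ form a basis of the dual of the degree $k$ part of the free Lie algebra. Second, for loops $\delta_l$ and holomorphic forms $\phi_l$ on a Riemann surface, one has \cite{C}
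\begin{equation}\label{chen}
\int_{(\delta_1-1)\cdots(\delta_k-1)}\phi_1\circ\dots\circ\phi_k=\prod_{l=1}^k\int_{\delta_l}\phi_l,
\end{equation}
and shorter iterated integrals over this chain vanish. The same holds if paths are attached at both ends.

\paragraph{Reduction to a curve.}
Suppose there is a non-trivial relation. Move the base point $x_0$ so that the non-zero coefficients are holomorphic and non-zero at $x_0$, and $dz_j(x_0)\ne0$ for all $j$. Also keep $x_0$ off the countably many subvarieties $z_i^rz_j^s=q^n$ which are proper. Restrict to an algebraic curve through $x_0$ with a general tangent. The hypotheses and the relation persist.

So we may assume that $X$ is a smooth affine curve, that the $z_j$ are invertible on it, and that it carries a nowhere vanishing algebraic vector field $\partial$. Let $\widetilde X$ be its universal cover and $\Gamma=H_1(X,\Z)$. A deck transformation with class $y\in\Gamma$ adds $2\pi i\,v_j(y)$ to $u_j$, where $v_j\in{\rm Hom}(\Gamma,\Z)$. A rational combination of the $v_j$ vanishes exactly when the same combination of the $u_j$ is constant. In particular $v_j\ne0$.

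We call $v_{j(\alpha)}$ the \emph{class} of the letter $\alpha$. A word is \emph{pure} if all its letters have the same class, and \emph{mixed} otherwise.

\paragraph{K\"ahler differentials.}
Let $\cK$ be the field of meromorphic germs at $x_0$, and $\Omega_\cK$ its space of K\"ahler differentials over $\C$. It is a module over $\cK[\partial]$, with $\partial(a\,db)=\partial a\,db+a\,d\partial b$. Let $\cT$ be its torsion submodule. For $c\in\cD$ the elements $d\partial^nc$ span a finite-dimensional space, so $dc\in\cT$.

Our relation makes the $I_w$, for Lyndon words $w$, algebraically dependent over $\cD$. Differentiating a dependence of least degree, we get
\begin{equation}\label{tors}
\sum_{w\ \rm Lyndon}c_w\,dI_w\in\cT,\qquad c_w\in\cK\ \text{ not all zero}.
\end{equation}

\begin{lemma}\label{descent}
Let $E\subset\cK$ be a differential field containing $\C$ and all $I_w$. Then (\ref{tors}) has a solution with $c_w\in E$. For such a solution, as $N$ runs over the $\C$-derivations of $E$ which commute with $\partial$, the sums $\sum c_wNI_w$ stay in a finite-dimensional $\C$-vector space.
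\end{lemma}

\begin{proof}
The map $\cK\otimes_E\Omega_E\to\Omega_\cK$ is injective. Finitely generated torsion-free $E[\partial]$-modules are free, because $E[\partial]$ is left and right Euclidean; see \cite[Chapter 5]{ADH}. So they remain torsion-free after tensoring with $\cK$. Hence the torsion of $\cK\otimes_E\Omega_E$ is spanned by the torsion of $\Omega_E$. This gives the first claim.

The $E$-linear map $db\mapsto Nb$ commutes with $\partial$. So a non-zero operator in $E[\partial]$ which kills $\sum c_wdI_w$ also kills every $\sum c_wNI_w$.
\end{proof}

We show in Proposition \ref{pure} that (\ref{tors}) must involve a mixed word. We show in Proposition \ref{mixed} that, for a suitable $E$, it cannot. This will prove Theorem \ref{C}.

\subsection{A theorem of H\"older type}

\begin{proposition}\label{holder}
The functions $\partial^k\bigl(\chi(u_j)\bigr)$, where $\chi\in\cB$, $1\le j\le N$ and $k\ge0$, are algebraically independent over $\C$. Hence their differentials are linearly independent over $\cK$ modulo $\cT$.
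\end{proposition}

\begin{proof}
Choose a deck transformation $\sigma$ such that all $r_j=v_j(\sigma)$ are non-zero. Let $C$ be the field of $\sigma$-invariant meromorphic functions on $\widetilde X$. Put $s=u_1/r_1$ and $Z=e^{s/\hbar}$. Then
$$
\sigma s=s+2\pi i,\qquad\sigma Z=e^{2\pi i/\hbar}Z,\qquad u_j=r_js+c_j,\quad c_j\in C.
$$
The orbit of $s$ is infinite, and $e^{2\pi i/\hbar}$ is not a root of unity. So $s$ and $Z$ are algebraically independent over $C$. The field $K=C(s,Z)$ contains $\C(X)$. It therefore suffices to show that the functions $y=\chi^{(k)}(u_j)$ are algebraically independent over $K$.

Let $\chi$ have parameters $b,\epsilon,\epsilon'$. By (\ref{diff}) and (\ref{elem}), the difference $\sigma y-y$ equals
\begin{equation}\label{cocycle}
\pm\frac1\hbar\sum_n\frac{d^k}{d\omega^k}\Bigl[\beta_b\Bigl(\frac{\omega+\pi in}{2\pi i\hbar}+\frac{\epsilon'}2\Bigr)\Li_0\bigl((-1)^{b+\epsilon'}e^{(\omega+\pi in)/\hbar}\bigr)\Bigr]_{\omega=u_j}\in K.
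\end{equation}
Here $n\equiv1+\epsilon\pmod 2$ runs through a set of $2|r_j|$ consecutive integers which depends only on $j$.

Suppose $P(y_1,\dots,y_p)=0$ for distinct functions $y_i$ of our list and a non-zero $P\in K[Y_1,\dots,Y_p]$. Take $P$ monic, with the least possible leading monomial in the graded lexicographic order. Apply $\sigma$ to its coefficients and substitute $Y_i+\sigma y_i-y_i$ for $Y_i$. The result is a relation with the same leading term, so it equals $P$. All partial derivatives of $P$ have the same invariance, and one of them has degree exactly one. Write it as $\sum d_iY_i+h$. Then
\begin{equation}\label{tele}
\sum d_i(\sigma y_i-y_i)=h-\sigma h,\qquad d_i\in C\ \text{ not all zero},\quad h\in K.
\end{equation}

Regard both sides as rational functions of $Z$ over $\overline C(s)$, and consider their poles $Z=\zeta\in\overline C^{\,*}$. On each orbit of multiplication by $e^{2\pi i/\hbar}$, the right side has either no pole or at least two. The poles of (\ref{cocycle}) satisfy equations
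$$
e^{(c_j+\pi in)/\hbar}\zeta^{r_j}=\pm1.
$$
We call $(j,n,\pm)$ the type of such a pole. Suppose $\zeta$ has type $(j,n,\pm)$ and $e^{2\pi il/\hbar}\zeta$ has type $(j',n',\pm')$. Eliminating $\zeta$ gives $r_{j'}u_j-r_ju_{j'}\in\Lambda$. If $j\ne j'$, then (\ref{add}) gives $r_j=r_{j'}$. The two equations then give $u_j-u_{j'}\in\Lambda$, contrary to (\ref{add}). So $j=j'$. Since $\hbar\notin\Q$, we get $n'-n+2lr_j=0$. Thus $l=0$ and the two types agree.

So each orbit contains at most one possible pole of the left side of (\ref{tele}). Therefore the left side has no poles in $\overline C^{\,*}$. Now take a pole $\zeta$ of a term with $d_i\ne0$. The terms singular at $\zeta$ share $j$, $\epsilon$ and the parity of $b+\epsilon'$. Among those with $d_i\ne0$, keep the ones with the largest $k$. They have distinct values of $b$. Their leading polar coefficients are polynomials in $s$ of degrees $b-1$, so they cannot cancel. This is a contradiction.

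Finally, the differentials $d(\chi(u_j))$ freely generate a $\cK[\partial]$-module, and a free module meets $\cT$ in zero.
\end{proof}

\subsection{Pure words}

\begin{proposition}\label{pure}
There is no relation (\ref{tors}) involving only pure words.
\end{proposition}

\begin{proof}
For each class $v$, let $\mathfrak g_v$ be the free nilpotent Lie algebra, of a large step, on symbols $e_\alpha$ indexed by the letters of class $v$. Put $\mathfrak g=\bigoplus\mathfrak g_v$. Write $e_w=e_{\alpha_1}\cdots e_{\alpha_k}$. The truncated series $\sum I_we_w$, one for each class, define a $\cK$-point $\Phi$ of the group $\exp\mathfrak g$. The arguments in one class have constant differences, so
\begin{equation}\label{ode}
\partial\Phi=\Phi A,\qquad A=\sum_\alpha\varphi_\alpha(u_{j(\alpha)})\,\partial u_{j(\alpha)}\,e_\alpha.
\end{equation}
Put $\theta=d\Phi\,\Phi^{-1}\in\mathfrak g\otimes\Omega_\cK$. The pure Lyndon words are coordinates on $\exp\mathfrak g$. So we must show that the space
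$$
\mathcal Z=\{\ell\in\mathfrak g^*\otimes\cK:\ \ell(\theta)\in\cT\}
$$
is zero. Write $\varphi_\alpha\equiv\sum_{\chi\in\cB}p_{\alpha,\chi}(\omega)\chi$ modulo $\cM_0$. By (\ref{ode}) we have $\partial\theta=\Ad_\Phi(dA)$. So, modulo $\cT$,
$$
\partial\bigl(\ell(\theta)\bigr)\equiv(\partial\ell)(\theta)+\sum_{j,\chi}\ell(\Ad_\Phi E_{j,\chi})\,\partial u_j\;d(\chi(u_j)),\qquad E_{j,\chi}=\sum_{j(\alpha)=j}p_{\alpha,\chi}(u_j)\,e_\alpha.
$$

Let $\ell\in\mathcal Z$, and suppose that some $\ell(\Ad_\Phi E_{j,\chi})$ is non-zero. By induction on $n\ge1$, the element $(\partial^n\ell)(\theta)$ is congruent to a combination of the $\partial^kd(\chi(u_j))$ in which the highest $k$ is exactly $n-1$. By Proposition \ref{holder}, these elements are linearly independent. But they lie in the span of the finitely many components of $\theta$. Hence all $\ell(\Ad_\Phi E_{j,\chi})$ vanish, and $\partial\ell\in\mathcal Z$.

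Since $\mathcal Z$ is stable under $\partial$, its reduced echelon basis consists of constant vectors. Let $\ell\in\mathfrak g^*$ be one of them. For all $j$ and $\chi$ we have
$$
\sum_wI_w\,\ell\bigl(\ad(e_w)E_{j,\chi}\bigr)=0,
$$
where $w$ runs over the pure words of class $v_j$, including the empty one.

As functions of $u_j$, these $I_w$ are iterated integrals, with upper limit $u_j$, of the fixed forms $\varphi_\alpha(t+u_{j(\alpha)}-u_j)\,dt$. The residues of these forms are linearly independent. Indeed, for distinct $j(\alpha)$ the poles lie in distinct cosets of $\Lambda$, and for equal $j(\alpha)$ we use Lemma \ref{basis}. Applying (\ref{chen}) to the longest words of a relation shows that these $I_w$ are linearly independent over $\C[u_j]$.

So $\ell(\ad(e_w)E_{j,\chi})=0$ for all $w$ and $\chi$. This says that $\sum_{j(\alpha)=j}\ell(\ad(e_w)e_\alpha)\varphi_\alpha\in\cM_0$. Hence $\ell(\ad(e_w)e_\alpha)=0$ for all $w$ and $\alpha$, and $\ell=0$.
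\end{proof}

\section{Monodromy and mixed words}\label{S4}

\subsection{Iterated monodromy}

Label the poles of the integrands by pairs $\nu=(j,\lambda)$, where $\lambda$ is a pole of some $\varphi_\alpha$ with $j(\alpha)=j$. The pole $\nu$ lies at $t_\nu(x)=\lambda-u_j(x)$, where $x\in\widetilde X$. The functions $t_\nu$ are non-constant, and by (\ref{add}) they are distinct. So the set $\Sigma\subset\widetilde X$ of zeros of all $t_\nu$ and $t_\nu-t_{\nu'}$ is countable. It need not be discrete. We may assume $x_0\notin\Sigma$.

Piecewise smooth loops $g$ at $x_0$ in $\widetilde X\setminus\Sigma$ act on the ring of holomorphic germs which continue along all such loops. Let $U_k$ consist of the germs killed by every product of $k+1$ operators $g-1$. Then $U=\bigcup U_k$ is a differential ring on which each $g$ acts as a locally unipotent automorphism. So $N_g=\log g$ is a derivation of $U$ commuting with $\partial$. It extends to the fraction field, which we denote by $E$.

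Let $m_g(\nu)$ and $m_g(\nu,\nu')$ be the winding numbers of $t_\nu$ and $t_\nu-t_{\nu'}$ along $g$. In the free associative algebra on symbols $X_\nu$, define an element $p_g$, a derivation $D_g$ and an operator $S_g$ by
\begin{equation}\label{ops}
p_g=\sum_\nu m_g(\nu)X_\nu,\qquad D_gX_\nu=\sum_{\nu'\ne\nu}m_g(\nu,\nu')[X_{\nu'},X_\nu],\qquad S_gY=D_gY+Yp_g.
\end{equation}
The sums are finite, since each $\varphi_\alpha$ has finitely many poles in a bounded set. Let $\rho$ be the homomorphism to the free associative algebra on the $e_\alpha$ which sends $X_{(j,\lambda)}$ to
$$
\rho_j(\lambda)=2\pi i\sum_{j(\alpha)=j}\Res_\lambda\varphi_\alpha\cdot e_\alpha.
$$
This formula defines $\rho_j(\lambda)$ for all $\lambda\in\C$. Write $\langle w,Y\rangle$ for the coefficient of $e_w$ in $Y$.

\begin{lemma}\label{symbol}
If $w$ has length $k$, then $I_w\in U_k$ and
$
N_{g_k}\cdots N_{g_1}I_w=\langle w,\rho(S_{g_k}\cdots S_{g_1}1)\rangle.
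$
\end{lemma}

\begin{proof}
As $x$ runs along $g$, the poles move with bounded speed. They form a locally finite family, and they avoid each other, the point $0$ and a neighbourhood of a tail of the ray. A partition of unity gives a bounded time-dependent vector field whose flow carries the poles along and fixes $0$ and the tail. Let $g_*$ be the resulting homeomorphism. Continuation along $g$ replaces $\gamma$ by $g_*\gamma$.

Consider the fundamental group of the complement of the poles, based far out on the tail. It is free on simple loops $\delta_\nu$. Let $J$ be its augmentation ideal, and identify $X_\nu$ with $\delta_\nu-1$ in the associated graded algebra. Follow the integrals of the forms $d\log(t-t_{\nu'})$ over the moving paths. They show that $g_*\gamma=\delta\gamma$, where $\delta$ has homology class $p_g$. They also show that $g_*\delta_\nu=\delta'\delta_\nu\delta'^{-1}$, where $\delta'$ has class $\sum m_g(\nu,\nu')X_{\nu'}$ modulo $X_\nu$.

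Hence $g_*-1$ maps $J^n\gamma$ to $J^{n+1}\gamma$, and induces $S_g$ on the graded pieces. Now (\ref{chen}) gives $I_w\in U_k$, and the formula with $g_l-1$ in place of $N_{g_l}$. The two products of operators agree on $U_k$.
\end{proof}

So Lemma \ref{descent} applies to $E$. The rest of this section proves the following statement.

\begin{proposition}\label{mixed}
In any relation (\ref{tors}) with coefficients in $E$, one has $c_w=0$ for all mixed $w$.
\end{proposition}

Suppose not. Let $k\ge2$ be the greatest length of a mixed word with $c_w\ne0$. Define a linear form $c=\sum c_w\langle w,\cdot\rangle$, where the sum is over the mixed Lyndon words of length $k$.

\subsection{Partition rank}

An $E$-valued function of $k$ variables is \emph{decomposable} if it is a product of two functions of complementary non-empty sets of variables. We say that a function has \emph{bounded rank} if there is an $r$ such that, on every product of $k$ finite sets, it is a sum of $r$ decomposable functions. Functions of bounded rank form a vector space.

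\begin{lemma}[{\cite[Lemma 11]{N}}]\label{naslund}
Let $Y$ be a finite set and $k\ge2$. A field-valued function on $Y^k$ which is non-zero exactly on the diagonal is not a sum of fewer than $|Y|$ decomposable functions.
\end{lemma}

For a point $x\in\widetilde X$, define $p_x,D_x,S_x$ by (\ref{ops}), using orders of vanishing at $x$ in place of winding numbers.

\begin{lemma}\label{bounded}
The function $\tau(x_1,\dots,x_k)=c\bigl(\rho(D_{x_k}\cdots D_{x_2}p_{x_1})\bigr)$ on $\widetilde X^k$ has bounded rank.
\end{lemma}

\begin{proof}
For pure $w$, the functions $N_gI_w$ stay in a finite-dimensional $\C$-space, because $N_g\Phi$ solves the linear equation (\ref{ode}). So Lemma \ref{descent} gives a finite expansion
$$
\sum_{w\ \rm mixed}c_wN_{g_1}I_w=\sum_ia_i(g_1)h_i,\qquad a_i(g_1)\in\C,\quad h_i\in E.
$$
Apply $N_{g_k}\cdots N_{g_2}$ and use the Leibniz rule. The terms on the right are decomposable functions of $(g_1,\dots,g_k)$. So are the terms on the left in which some derivation falls on $c_w$. By Lemma \ref{symbol}, the remaining terms add up to $c(\rho(S_{g_k}\cdots S_{g_1}1))$. Thus this function of loops is a finite sum of decomposable ones.

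Take a finite set of points $x$. For each of them choose a loop $g_x$ in $\widetilde X\setminus\Sigma$ which goes to a small circle about $x$, around it, and back. Only finitely many $X_\nu$ occur in the computation of the elements $S_{x_k}\cdots S_{x_1}1$. If the circles are small enough, then $p_{g_x}=p_x$, and $D_{g_x}=D_x$ on these $X_\nu$. Hence $c(\rho(S_{x_k}\cdots S_{x_1}1))$ has bounded rank.

Finally, $S_{x_k}\cdots S_{x_1}1-D_{x_k}\cdots D_{x_2}p_{x_1}$ is a finite sum of products $YY'$, where $Y$ and $Y'$ depend on complementary non-empty sets of variables. Each $\langle w,\rho(YY')\rangle=\sum_{w=w'w''}\langle w',\rho Y\rangle\langle w'',\rho Y'\rangle$ has bounded rank.
\end{proof}

\subsection{The sum over trees}

A \emph{tree} $T$ has vertices $1,\dots,k$. Each vertex $l\ge2$ has a parent $l^-$ with $1\le l^-<l$. Each vertex has an index $j_l\in\{1,\dots,N\}$, and we require $v_{j_l}\ne v_{j_{l^-}}$. Write $i\preceq l$ if $i=l$ or $i$ is an ancestor of $l$. A \emph{leaf} is a vertex with no children. For the root put $1^-=0$, $u_{j_0}=0$ and $v_{j_0}=0$.

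Define a Lie monomial $[Y_1,\dots,Y_k]_T$ as follows. Start with $Y_1$. For $l=2,\dots,k$, replace $Y_{l^-}$ by $[Y_l,Y_{l^-}]$. Expanding the derivations gives a finite sum $\tau=\sum_T\tau_T$, where
\begin{equation}\label{trees}
\tau_T=\mu_T\cdot c\bigl([\rho_{j_1}(\lambda_1^T),\dots,\rho_{j_k}(\lambda_k^T)]_T\bigr),\qquad\lambda_l^T=\sum_{i\preceq l}(u_{j_i}-u_{j_{i^-}})(x_i).
\end{equation}
Here $\mu_T\ge1$ is the product of the local degrees of the functions $u_{j_l}-u_{j_{l^-}}$ at the points $x_l$.

\begin{lemma}\label{span}
There are a tree $T$ and letters $\alpha_l$ with $j(\alpha_l)=j_l$ such that $c([e_{\alpha_1},\dots,e_{\alpha_k}]_T)\ne0$.
\end{lemma}

\begin{proof}
Call the elements $\pm[e_{\alpha_1},\dots,e_{\alpha_n}]_T$ with $j(\alpha_l)=j_l$, of any degree $n\ge1$, tree monomials. Call $v_{j_1}$ a root class of such an element. If $Y,Y'$ are tree monomials with distinct root classes, then $[Y,Y']$ is a tree monomial: join the roots by an edge and number them $1$ and $2$. Either class can serve as its root class.

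Every tree monomial of degree at least $2$ arises in this way, so it has two root classes. Its bracket with any generator is therefore again a tree monomial. Thus these monomials span an ideal of the free Lie algebra. Modulo this ideal, generators of distinct classes commute. So the free Lie algebra is spanned by tree monomials and by monomials in letters of one class. The form $c$ kills the latter. It is non-zero on the free Lie algebra, being a non-zero combination of Lyndon words.
\end{proof}

Fix such a tree $T$. Put $R_j=2\pi i\sum_{j(\alpha)=j}R_{\varphi_\alpha}e_\alpha$. By Lemma \ref{basis}, the values of $R_j$ span all $e_\alpha$ with $j(\alpha)=j$. So on some product of cosets of $2\Lambda$ the function
$$
Q(\lambda_1,\dots,\lambda_k)=c\bigl([R_{j_1}(\lambda_1),\dots,R_{j_k}(\lambda_k)]_T\bigr)
$$
is a non-zero polynomial in the coordinates $\xi_l,\eta_l$.

Put $\lambda_0=0$. The function $z_{j_l}/z_{j_{l^-}}$, with $z_{j_0}=1$, omits only finitely many values on $X$. Since $q$ is not a root of unity, it takes the value $e^{\lambda_l-\lambda_{l^-}}=\pm q^{2(\eta_l-\eta_{l^-})}$ unless $\eta_l-\eta_{l^-}$ lies in a finite set. So we can choose $\lambda_l$ and points $x_l\in\widetilde X$ such that
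\begin{equation}\label{choice}
Q(\lambda_1,\dots,\lambda_k)\ne0,\qquad\text{all $\eta_l$ are large in the sense of (R)},\qquad\lambda_l^T\equiv\lambda_l\pmod{2\pi i\Z}.
\end{equation}

Fix these points, and move them by deck transformations with classes $y=(y_1,\dots,y_k)\in\Gamma^k$. For every tree $T'$ the factor $\mu_{T'}$ is unchanged, and $\lambda^{T'}_l$ increases by $2\pi iL_l^{T'}(y)$ for a linear form $L_l^{T'}$. For the tree $T$ it is
$$
L_l(y)=L^T_l(y)=\sum_{i\preceq l}(v_{j_i}-v_{j_{i^-}})(y_i).
$$
From now on we regard $\tau$ and $\tau_{T'}$ as functions on $\Gamma^k$, and $\lambda_l^{T'}$ denotes the value at $y=0$. Call $T'$ \emph{active} if all $\lambda^{T'}_l$ lie in $\Lambda$. For the other trees $\tau_{T'}=0$.

The form $L_l$ involves exactly the variables $y_i$ with $i\preceq l$. In particular $L_1,\dots,L_k$ are linearly independent. Let $V^\perp$ be the $\Q$-span of the forms $L_l$ for the leaves $l$ of $T$, and let $V\subset\Gamma^k$ be their common kernel. For a leaf $l$, an element of $V^\perp$ involves $y_l$ exactly when its coefficient of $L_l$ is non-zero.

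\begin{lemma}\label{isolate}
If $T'\ne T$ is active, then those forms $L_l^{T'}$ which lie in $V^\perp$ do not span $V^\perp$.
\end{lemma}

\begin{proof}
In this proof, leaves are leaves of $T$. Write $L'_l=L_l^{T'}$, and let $j'_l$ be the indices of $T'$. The last variable of $L'_l$ is $y_l$. The last variable of a non-zero element of $V^\perp$ belongs to a leaf. So if the forms in question span $V^\perp$, then $L_l'\in V^\perp$ for every leaf $l$.

Suppose that a leaf $l$ has an ancestor in $T'$ which is also a leaf, and let $l'$ be the nearest one. Then $L'_l-L'_{l'}\in V^\perp$ involves $y_l$ and no other leaf variable. So it is a non-zero multiple of $L_l$. This is impossible, since it does not involve $y_1$. Hence $y_l$ is the only leaf variable in $L'_l$, and $L'_l=aL_l$ with $a\in\Q^*$.

Comparing the terms in $y_1$ gives $v_{j_1'}=av_{j_1}$. So $u_{j_1'}-au_{j_1}$ is constant. Both $u_{j_1}(x_1)$ and $u_{j_1'}(x_1)$ lie in $\Lambda$, so (\ref{add}) forces $j_1'=j_1$ and $a=1$.

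Thus $L_l'=L_l$ for all leaves $l$. Every vertex of $T$ lies on a path from the root to a leaf. So $T$ and $T'$ have the same parents, and $v_{j'_i}=v_{j_i}$ for all $i$. Assume inductively that $j'_{i^-}=j_{i^-}$. Evaluating at $x_i$ shows that the constant $u_{j_i'}-u_{j_i}$ lies in $\Lambda$. By (\ref{add}), $j_i'=j_i$. Therefore $T'=T$.
\end{proof}

\subsection{A diagonal of arbitrary size}

We now finish the proof of Proposition \ref{mixed}. We apply a difference operator which removes all trees except $T$, and then restrict to a box on which the result is diagonal.

\paragraph{The difference operator.}
For each active $T'\ne T$, Lemma \ref{isolate} gives a vector $h_{T'}\in\Gamma^k\setminus V$ killed by all those $L_l^{T'}$ which lie in $V^\perp$. For each leaf $l$ choose $h_l\in\Gamma^k$ with $L_l(h_l)\ne0$ and $L_i(h_l)=0$ for $i\ne l$. Put $\Delta_hf(y)=f(y+h)-f(y)$ and
$$
\Delta=\prod_{T'\ne T\ \rm active}\Delta_{h_{T'}}^e\ \prod_{l\ \rm leaf}\Delta_{h_l}^e.
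$$
Here $e$ exceeds $k$ times the degree of each of the finitely many polynomials which (R) attaches to the factors in (\ref{trees}). By Lemma \ref{bounded}, the function $\Delta\tau$ has bounded rank. Let $r$ be a bound.

\paragraph{The contribution of $T$.}
Let $\psi$ be obtained from $\tau_T$ by replacing $\rho_{j_l}$ by $R_{j_l}$ at each vertex $l$ which is not a leaf. It is polynomial on each coset of $V$. By (R) and (\ref{choice}), it agrees with a non-zero polynomial where $L_l\gg0$ for all leaves $l$. It vanishes where $L_l\ll0$ for some leaf $l$.

For $h\notin V$, the operator $\Delta_h$ preserves the class of functions with this vanishing property, and it is injective on that class. Hence $\Delta\psi\ne0$. The factor $\Delta_{h_l}^e$ makes $\Delta\psi$ vanish also where $L_l\gg0$, for each leaf $l$. So $\Delta\psi$ is supported on finitely many cosets of $V$, and it is polynomial on each. Choose $y^0$ with $\Delta\psi(y^0)\ne0$.

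\paragraph{The box.}
Choose $d=(d_1,\dots,d_k)\in V$ such that:
\begin{enumerate}
\item[(a)] $L_l(d)>0$ for each vertex $l$ of $T$ which is not a leaf;
\item[(b)] $L_l^{T'}(d)\ne0$ whenever $L_l^{T'}\notin V^\perp$;
\item[(c)] $(s_1d_1,\dots,s_kd_k)\notin V$ for every non-constant $s\in\{0,\dots,r\}^k$.
\end{enumerate}
Condition (a) defines a non-empty open cone in $V\otimes\R$. Conditions (b) and (c) remove finitely many proper subspaces. To check this for (c), suppose that scaling by $s$ preserves $V$. For a leaf $l$, the scaled form $L_l$ then lies in $V^\perp$ and involves no leaf variable other than $y_l$. So it is a multiple of $L_l$, and $s_i=s_1$ for all $i\preceq l$. Hence $s$ is constant.

Replacing $d$ by a large multiple, we may assume that $y^0+(s_1d_1,\dots,s_kd_k)$ lies outside the cosets supporting $\Delta\psi$ for every non-constant $s$. For a large integer $n$ put
$$
y(s)=y^0+nd+(s_1d_1,\dots,s_kd_k),\qquad s\in\{0,\dots,r\}^k.
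$$
Within any fixed distance of these points, every form $L_l^{T'}\notin V^\perp$ is large and of constant sign, by (b). So the corresponding factors of $\tau_{T'}$ are polynomial there. For active $T'\ne T$ the other factors are invariant under $h_{T'}$. Hence $\Delta\tau_{T'}(y(s))=0$. By (a), $\tau_T=\psi$ near these points. Therefore
$$
\Delta\tau(y(s))=\Delta\psi(y(s)).
$$
This is zero for non-constant $s$. For constant $s$ it is a polynomial in $n+s_1$ whose value at $0$ is $\Delta\psi(y^0)\ne0$. So it is non-zero for large $n$.

We have written a function on $\{0,\dots,r\}^k$, non-zero exactly on the diagonal, as a sum of $r$ decomposable functions. This contradicts Lemma \ref{naslund}. Proposition \ref{mixed} and Theorem \ref{C} are proved. \qed

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{B}}

Apply Theorem \ref{C} to finite sets of letters $(j,\omega^df_{a,b})$ with $d\ge0$, $a\ge1$ and $1\le b\le4$. Lemma \ref{basis} shows that its hypothesis holds. The two families
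$$
\prod_{k=1}^m(u_{j_k}+t_k)^{d_k}\quad(d_k\ge0),\qquad\qquad\prod_{k=1}^m(t_{k+1}-t_k)^{n_k-1}\quad(n_k\ge1)
$$
are both bases of $\cD[t_1,\dots,t_m]$ over $\cD$. So (\ref{it}) gives the linear independence.

The shuffle relations turn any polynomial relation into a linear one. The quartic relations then reduce all indices $b_k$ to at most $4$. The resulting relation is trivial, by the linear independence. \qed

\begin{corollary}\label{depth1}
Let $\hbar\notin\Q$, and let $z_1,\dots,z_N$ be arbitrary non-constant rational functions. All polynomial relations over $\cD$ between the functions $\cF^\hbar_{a,b,n}(\log z_j)$, $n\ge1$, follow from linear relations modulo $\cD$. These in turn follow from the inversion and distribution relations of \cite{G} and from the integrals of (\ref{diff}), (\ref{parts}) and (\ref{elem}).
\end{corollary}

\begin{proof}
Group the $u_j=\log z_j$ according to proportionality over $\Q$ modulo $\Q\Lambda$. Pass to a finite cover of $X$. Then the members of each group have the form $ru+c$, where $u$ is the logarithm of one rational function, $r\in\Z\setminus0$ and $c\in\Q\Lambda$.

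The inversion relation says that $\cF^\hbar_{a,b,n}(-\omega)=\pm\cF^\hbar_{a,b,n}(\omega)$ modulo polynomials. The distribution relation \cite[Theorem 3.2]{G} with $s=r>0$ expresses $\cF^\hbar_{a,b,n}(r\omega)$ through shifts of $\cF^\hbar_{a,b,n}(\omega)$ by elements of $\Lambda/r$. A change of branch adds a polynomial. So we may assume that all $r=1$.

Choose representatives of the constants $c$ modulo $\Lambda$. The arguments $u+c$ then satisfy (\ref{star}), and our functions are $\C[u]$-combinations of single integrals of elements of $\cM$. Integrals of elements of $\cM_0$ lie in $\cD$. The proof of Lemma \ref{basis} reduces the others to integrals of $\omega^d\chi$, $\chi\in\cB$. These are algebraically independent over $\cD$ by Theorem \ref{C}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Put $f_l=f_{a_l,b_l}$, $\partial_l=\partial/\partial\omega_l$ and $\nabla_l=\partial_1+\dots+\partial_l$. By (\ref{def}), the operator $\nabla_l$ lowers $n_l$ by one. Let $k$ be as in the theorem. Let $G$ be the quantum polylogarithm given by the first $k$ entries of $\abn$, with $G=1$ if $k=0$. Then
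\begin{equation}\label{factor}
\cF^\hbar_{\abn}=\prod_{l>k}\nabla_l^{-n_l}\Bigl(G(\omega_1,\dots,\omega_k)\prod_{l>k}f_l(\omega_l)\Bigr).
\end{equation}

\paragraph{(i)$\Rightarrow$(ii)$\Rightarrow$(iii).}
The functions described in (ii) form a ring closed under differentiation. So for $\hbar\in\Q$ we use Proposition \ref{rat}. For a classical triple, the $f_l$ lie in this ring by (\ref{elem}). So does $G$: substitute (\ref{elem}) into (\ref{it}) as in the proof of Proposition \ref{rat}, and differentiate to reach non-positive indices. Now use (\ref{factor}). Finally, (ii) implies (iii), because multiple polylogarithms are differentially algebraic.

\paragraph{(iii)$\Rightarrow$(i).}
Let $\hbar\notin\Q$. For $a,b\ge1$ we have $f_{a,b}\notin\cM_0$ by (\ref{res}). Apply Theorem \ref{C} with $X=\C^*$ and one letter. It shows that a primitive of $f_{a,b}$ is not differentially algebraic. Hence neither is $f_{a,b}$.

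Suppose that $\cF=\cF^\hbar_{\abn}$ is differentially algebraic. Expand (\ref{factor}) as
$$
\cF=\sum_sG_s(\omega_1,\dots,\omega_k)\prod_{l>k}f_l^{(s_l)}(\omega_l).
$$
The products are linearly independent over $\C$, since each $f_l$ has a pole. So each $G_s$ is a linear combination of specializations of $\cF$. One of the $G_s$ with $\sum s_l=-\sum_{l>k}n_l$ is a non-zero constant multiple of $G$. Hence $G$ is differentially algebraic.

The function $\cF$ is non-zero, being the Fourier transform of a non-zero function. Let $l>k$, and give general values to all variables except $\omega_l$. We obtain $f_l$ acted on by a non-zero differential operator with constant coefficients. So $f_l$ is differentially algebraic, and $a_lb_l=0$. If $k=1$, then $f_1$ is a derivative of $G$, and $a_1b_1=0$ as well. This settles the case $k\le1$.

Let $k\ge2$, and suppose that the triple is not classical. Then there are distinct $j,j'\le k$ with $a_j\ge1$ and $b_{j'}\ge1$. Differentiating $G$, we may assume that $n_k=1$ and $n_l\le0$ for $l<k$. The calculation in Proposition \ref{iter} gives
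$$
G=P\int_{-\kappa\infty}^0\prod_{l=1}^kf_l(\omega_l+t)\,dt,\qquad P=\prod_{l<k}\nabla_l^{-n_l}.
$$
Let $\lambda$ be a pole of $f_j$. Starting at a general point, continue $G$ along the diagonal direction around $t=\lambda-\omega_j$. This shows that $G+\varepsilon h_\lambda$ is a branch of $G$ for all $\varepsilon\in2\pi i\Z$, where
$$
h_\lambda=\Res_\lambda f_j\cdot P\prod_{l\le k,\ l\ne j}f_l(\omega_l-\omega_j+\lambda).
$$

For each $l\le k$, take a polynomial relation over $\C$ between $G,\partial_lG,\partial_l^2G,\dots$ of least order, and then of least degree. It holds for $G+\varepsilon h_\lambda$ for infinitely many $\varepsilon$, and therefore for all $\varepsilon$. Differentiate at $\varepsilon=0$. We get a non-trivial linear differential equation in $\omega_l$ satisfied by all $h_\lambda$. At a general point, these $k$ equations determine all Taylor coefficients of a solution from a bounded number of them. So the $h_\lambda$ span a finite-dimensional space.

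On functions of the differences $\omega_l-\omega_j$, the operator $P$ acts as a non-zero polynomial in the $\partial_l$, $l\ne j$. So $h_\lambda$ has a pole along $\omega_{j'}-\omega_j=\mu$ exactly when $\mu+\lambda$ is a pole of $f_{j'}$. Put
$$
\lambda_s=\pi i(a_j+\hbar b_j)+2\pi is,\qquad\mu_0=\pi i(a_{j'}+\hbar b_{j'}).
$$
By (\ref{elem}) and (\ref{res}), the points $\lambda_s$ with $s\ge0$ are poles of $f_j$. Also $\mu_0$ is a pole of $f_{j'}$, while $\mu_0-2\pi is$ is not a pole for $s>0$. So $h_{\lambda_s}$ has a pole along $\omega_{j'}-\omega_j=\mu_0-\lambda_s$, and $h_{\lambda_0},\dots,h_{\lambda_{s-1}}$ do not. Hence the functions $h_{\lambda_s}$ are linearly independent, which is a contradiction. \qed

\section{Concluding remarks}

Theorem \ref{A} covers all $\hbar$ and all indices in (\ref{def}). Theorem \ref{B} assumes positive indices and condition (\ref{star}). In depth at least two we have not classified the relations when (\ref{star}) fails. Shifts by $\Lambda$ then produce words with letters both inside and outside $\cM_0$, and Theorem \ref{C} does not treat such words.

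Our results concern functions, and they imply nothing about individual values. For real quadratic $\hbar$, special values of Faddeev's quantum dilogarithm do satisfy algebraic equations, as shown by Radchenko and Wheeler \cite{RW}.

\end{document}
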